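\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\LARGE\sf Sharp Persistence Laws in the Zero-Temperature Dynamics of Spin Glasses and Random Ferromagnets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Ising model with continuous disorder quenched to zero temperature, the fraction $p(t)$ of spins that have not yet flipped tends to a positive limit. Newman and Stein proved that the approach is exponential on the chain, and suggested that it remains so once the dynamics is confined to finite clusters. What is the true rate in that case? We show that it depends on frustration: $-\log[p(t)-p(\infty)]$ is of exact order $(\log t)^2$ in spin glasses and $t^{1/3}(\log t)^{2/3}$ in random ferromagnets. These laws are proved on all sufficiently wide cylinders, and for sufficiently stretched couplings on $Z^d$ (with $d\ge2$ and $d\ge3$, respectively). The lower bounds on $p(t)-p(\infty)$ need no stretching. For Gaussian and other ordinary couplings on $Z^d$, we also prove that a spin flips at least $n$ times with probability $\exp[-\Theta(\log^2n)]$ in the spin glass and $\exp[-n^{1/2+o(1)}]$ in the ferromagnet.
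\end{abstract}

When an Ising system with continuously distributed couplings is quenched from infinite to zero temperature, each spin eventually stops flipping \cite{NNS,DN}. How quickly is the frozen state approached? A standard measure is the persistence probability $p(t)$ that a spin has kept its initial value up to time $t$ \cite{Stauffer,DHP}.

Newman and Stein \cite{NS} showed that $p(\infty)>0$ in such systems, and proved that $p(t)-p(\infty)$ decays exponentially on the disordered chain and on the homogeneous ladder. They expected the same for couplings stretched by a large but finite amount. They also tentatively proposed it for ordinary spin glasses, on the grounds that the unfrozen spins should eventually form finite clusters, but left the dynamics inside those clusters open. Exponential decay was later proved for a disordered ferromagnet in an external field \cite{CNS}, and reported in simulations of a diluted ferromagnet \cite{Jain}. For homogeneous lattices of odd degree, the number of flips of a spin has a deterministic bound \cite{TT}. In this paper we work out the dynamics inside the clusters, and obtain matching upper and lower bounds.

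Our lattice is $\Lambda=Z^j\times F$, where $1\le j\le d$ and $F$ is a finite box in $Z^{d-j}$. This includes $Z^d$, slabs, and {\it cylinders\/} ($j=1$). The Hamiltonian is
\[
{\cal H}=-\sum_{\langle yz\rangle}J_{yz}\sigma_y\sigma_z ,
\]
and the initial spins are independent and unbiased. Each site has a rate-one Poisson clock. When it rings, the spin flips if it is {\it unstable\/}, that is, if flipping lowers the energy. The couplings are i.i.d., and we assume throughout that for some $\beta,\alpha>0$,
\begin{equation}\label{eq:A}
E\,e^{\beta|J|}<\infty,\qquad P(J\in I)\le C|I|^\alpha\ \text{ for every interval } I .
\end{equation}
In particular, there are no ties. Here and below $c$ and $C$ are positive constants depending only on the model.

We call the model a {\it spin glass\/} if the density of $J$ is bounded away from zero on some interval $(-a,a)$. We call it a {\it random ferromagnet\/} if $J>0$ and the density is bounded away from zero on some $(0,a)$. Gaussian couplings and uniform couplings on $[-1,1]$ give spin glasses, and their absolute values give random ferromagnets. The same is true of the {\it stretched\/} couplings $J=\pm U^\gamma$, with fair random signs, $U$ uniform on $[0,1]$, and $\gamma\ge1$ fixed. (The highly disordered model \cite{NS94} corresponds to $\gamma\to\infty$.)

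For a spin glass, we say that $\Lambda$ is {\it wide\/} if it contains a copy of $Z\times\{1,\dots,7\}$. For a random ferromagnet we require a copy of $Z\times\{1,\dots,w_0\}\times\{0,1\}$, where $w_0$ is an absolute constant. Thus $Z^d$ is wide for $d\ge2$ and $d\ge3$, respectively.

Let $N_x$ be the total number of flips at $x$, let $q(n)=P(N_x\ge n)$, and let $\tilde p(t)$ be the probability that $x$ flips after time $t$. These probabilities, like $p(t)$, are averaged over $x$ in the cross-section $F$. Our first result gives the tail of the number of flips, with no assumption about clusters.

\medskip\noindent{\bf Theorem 1.} {\it Let $\Lambda$ be wide. For all large $n$,}
\begin{align}
e^{-C(\log n)^2}&\le q(n)\le e^{-c(\log n)^2} &&\text{(spin glass)},\label{eq:qsg}\\
e^{-C\sqrt{n\log n}}&\le q(n)\le e^{-c\sqrt n} &&\text{(random ferromagnet)}.\label{eq:qf}
\end{align}

Our main result concerns persistence.

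\medskip\noindent{\bf Theorem 2.} {\it Let $\Lambda$ be wide, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\Lambda$ is a cylinder;
\item[(ii)] the couplings are stretched, with $\gamma$ at least a constant $\gamma_0(d)$;
\item[(iii)] for some $\tau<\infty$, the sizes of the clusters of sites that flip after time $\tau$ have an exponential tail.
\end{enumerate}
Then for all large $t$,}
\begin{equation}\label{eq:main}
e^{-C\Phi(t)}\le p(t)-p(\infty)\le\tilde p(t)\le e^{-c\Phi(t)},
\end{equation}
{\it where}
\[
\Phi(t)=\begin{cases}(\log t)^2&\text{(spin glass)},\\ t^{1/3}(\log t)^{2/3}&\text{(random ferromagnet)}.\end{cases}
\]
{\it The lower bound holds without any of (i)--(iii).}

\medskip
Condition (iii) is the one that yields exponential decay for homogeneous systems in \cite{NS}. We do not prove it for Gaussian couplings on $Z^d$, so in that case the upper bound in (\ref{eq:main}) remains conditional. We first prove all the upper bounds, which do not use wideness, and then construct the rare regions that give the lower bounds.

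\medskip

{\it Localization.} Fix a site $x$. An {\it animal\/} is a finite connected set of sites containing $x$. There is a constant $\kappa$ such that at most $\kappa^m$ animals have $m$ or fewer sites. For a finite set $A$, the {\it $A$-dynamics\/} started at a given time updates the spins of $A$ with the original clocks, and holds all other spins at their values at that time. Call $A$ {\it autonomous after $\tau$\/} if the true evolution in $A$ coincides with the $A$-dynamics started at $\tau$.

Each of (i)--(iii) implies that for some $\tau$ and all $m$,
\begin{equation}\label{eq:loc}
P\left(\begin{array}{c}x\text{ flips after }\tau,\text{ but no animal with}\\ \text{at most }m\text{ sites is autonomous after }\tau\end{array}\right)\le Ce^{-cm}.
\end{equation}
Under (iii), the cluster of $x$ is itself autonomous. In the other two cases we take $\tau=0$.

On a cylinder, consider the blocks $\{3i,3i+1\}\times F$. Suppose that every axial bond inside a block is initially satisfied and, at each of its ends, is stronger than all the other bonds combined. Then no spin in the block ever flips. These events are independent and have a fixed positive probability. The region between two successive frozen blocks is autonomous, which gives (\ref{eq:loc}).

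For stretched couplings we use influence clusters, as in \cite{NN,NNS}. Call a site {\it regular\/} if its strongest bond outweighs all its other bonds combined. The probability of being irregular tends to zero as $\gamma\to\infty$. Call a bond {\it open\/} if it has an irregular end or is the strongest bond at one of its ends. Finite open clusters are autonomous.

Along an open self-avoiding path of regular sites, no bond is weaker than both of its neighbors on the path. Such a path with $2R$ bonds therefore contains $R$ consecutive bonds of monotone strength. Partition $\Lambda$ by cubes of side $2R$. Call a cube {\it defective\/} if, within distance $2R$ of it, there is an irregular site or the start of a self-avoiding path of $R$ bonds of increasing strength. This has probability at most
\[
(6R)^d\left[(2d)^R/R!+\max_yP(y\text{ is irregular})\right],
\]
which can be made arbitrarily small by choosing first $R$ and then $\gamma$.

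An open cluster with more than $(4R)^d$ sites meets only defective cubes. The range of dependence between cubes, measured in cubes, is bounded uniformly in $R$. So any $N$ cubes include $cN$ independent ones, with $c$ depending only on $d$. A union bound over connected sets of cubes now gives (\ref{eq:loc}).

\medskip

{\it Dissipation and the log-normal bound.} Define the {\it gap\/} and the total coupling strength at $y$ by
\[
g_y=\min_\sigma\Big|\sum_{z\sim y}J_{yz}\sigma_z\Big|,\qquad W_y=\sum_{z\sim y}|J_{yz}| .
\]
Each flip at $y$ lowers the energy by at least $2g_y$, and (\ref{eq:A}) gives $P(g_y\le\epsilon)\le C\epsilon^\alpha$. This estimate is familiar from the smoothed analysis of local search \cite{ET}.

Consider a property of a site that depends only on the couplings at that site and has probability at most $p_0\le1$. Sites of equal parity share no bonds, so
\begin{equation}\label{eq:count}
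P(\text{some animal of size $m$ has at least $u$ such sites})\le(2\kappa)^mp_0^{u/2}.
\end{equation}

Energy can flow into a region from far away. Our first lemma shows that the total dissipated in the region is nevertheless at most proportional to its size. The proof uses a Lyapunov function with decaying weights, as in \cite{GH,TT}, adapted to the disorder. A different disorder-dependent Lyapunov function appears in \cite{DN}.

\medskip\noindent{\bf Lemma 1.} {\it There are constants $K,\delta>0$ and events $E_m$, depending only on the couplings, with $P(E_m)\ge1-4e^{-m}$ and the following properties. On $E_m$, every animal of size $m$ has more than $3m/4$ sites with $g_y\ge\delta$. Also, almost surely on $E_m$, every animal $A$ with $|A|\le m$ satisfies}
\begin{equation}\label{eq:diss}
\sum_{y\in A}W_y\le Km,\qquad \sum_{y\in A}g_yN_y\le2Km .
\end{equation}

\noindent{\it Proof.} Call $y$ {\it good\/} if $g_y\ge\delta$ and $W_y\le1/\delta$, and {\it bad\/} otherwise. By (\ref{eq:count}) we can fix $\delta<1$ so that, for every $m$, the probability that some animal of size $m$ has at least $m/4$ bad sites is at most $e^{-m}$. Put
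\[
\lambda=1-\delta^2,\qquad V_y=\sum_z\lambda^{|z-y|/2}\,W_z ,
\]
where $|z-y|$ is the graph distance.

For a fixed set $S$ we have $\sum_{y\in S}V_y=\sum_ea_e|J_e|$, with $0\le a_e\le C_0$ and $\sum_ea_e\le dC_0|S|$, where $C_0=2\sum_{z\in Z^d}\lambda^{|z|/2}$. Independence and Jensen's inequality give
\[
E\exp\Big(\frac{\beta}{C_0}\sum_{y\in S}V_y\Big)\le\big(Ee^{\beta|J|}\big)^{d|S|}.
\]
Hence, for $K$ large, the probability that some animal of size $m$ has $\sum V_y>Km$ is also at most $e^{-m}$. Let $E_m$ be the event that every animal $S$ with $|S|\ge m$ has fewer than $|S|/4$ bad sites and satisfies $\sum_SV_y\le K|S|$. Summing over sizes gives $P(E_m)\ge1-4e^{-m}$.

We may enlarge $A$ so that $|A|=m$. Only the second inequality in (\ref{eq:diss}) remains to be proved. Consider the animals $S\supset A$ such that at least half the sites of $S\setminus A$ are bad. On $E_m$ they satisfy $(|S|-m)/2<|S|/4$, so $|S|<2m$. Choose a maximal such $S$. Then more than half the sites are good on every self-avoiding path that starts next to $S$ and avoids $S$, since otherwise the path could be added to $S$.

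Let $D(z)$ be the least number of good sites outside $S$ on a path from $S$ to $z$, counting $z$ itself. By the last observation, $D(z)\ge{\rm dist}(z,S)/2$. Define
\[
{\cal H}_w=-\sum_{\langle yz\rangle}w_{yz}J_{yz}\sigma_y\sigma_z,\qquad w_{yz}=\lambda^{\min(D(y),D(z))}.
\]
Then
\[
|{\cal H}_w|\le\sum_z\lambda^{D(z)}W_z\le\sum_{y\in S}V_y\le2Km .
\]

We check that no flip raises ${\cal H}_w$. If $y\in S$, all weights at $y$ equal 1, so a flip at $y$ lowers ${\cal H}_w$ by at least $2g_y$. If $y\notin S$ is bad, then $D(y)=\min_{z\sim y}D(z)$, so all weights at $y$ are equal and a flip again lowers ${\cal H}_w$. If $y\notin S$ is good, the weights at $y$ lie in $[\lambda w,w]$ with $w=\lambda^{D(y)-1}$, and a flip lowers ${\cal H}_w$ by at least $2w(g_y-\delta^2W_y)\ge0$.

The changes in any bounded time interval are almost surely absolutely summable, because $\sum_ew_e|J_e|<\infty$ and the clocks have rate one. Adding them up gives $2\sum_Sg_yN_y\le4Km$. \hfill$\Box$

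\medskip
We now prove the upper bound in (\ref{eq:qsg}). Suppose $N_x\ge n$, and put $u=\lfloor\frac12\log n\rfloor$. Consider the component of $x$ in $\{y:N_y\ge\sqrt n\}$. Between two flips on its outer boundary, its configuration cannot repeat, since the energy strictly decreases. If it had fewer than $u$ sites, we would have
\[
N_x\le2^u(1+2du\sqrt n)<n
\]
for large $n$. So some animal of size $u$ has $N_y\ge\sqrt n$ at every site. On $E_m$ with $m=\lceil n^{1/4}\rceil$, (\ref{eq:diss}) forces $g_y\le4Kn^{-1/4}$ at each of these sites. By (\ref{eq:count}),
\begin{equation}\label{eq:logn}
P(N_x\ge n)\le4e^{-n^{1/4}}+(2\kappa)^u\big(Cn^{-\alpha/4}\big)^{u/2}\le e^{-c(\log n)^2}.
\end{equation}

For the spin glass upper bound in (\ref{eq:main}), take $m=\lfloor t^{1/3}\rfloor$ and apply (\ref{eq:logn}) at every site within distance $m$ of $x$. Except with probability $e^{-c(\log t)^2}$, none of these sites flips $m$ times and the event in (\ref{eq:loc}) does not occur. In that case, if $x$ flips after time $t$, there is an animal $A$ with $|A|\le m$ whose $A$-dynamics, started at $\tau$, has made fewer than $m^2$ flips by time $t$ and is not yet absorbed.

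Until it is absorbed, the $A$-dynamics jumps at rate at least one. So for a fixed $A$ this has probability at most $P({\rm Poisson}(t-\tau)<m^2)\le e^{-ct}$. Summing over at most $\kappa^m$ animals completes the proof.

\medskip

{\it Stretched exponential decay in ferromagnets.} When all couplings are positive, relaxation is much faster. Its time scale is governed by the number of sites that are able to flip often.

\medskip\noindent{\bf Lemma 2.} {\it Consider the $A$-dynamics with positive couplings, no ties, and any fixed exterior spins. Let $H\subset A$, and suppose that from every initial state the sites of $A\setminus H$ flip at most $B$ times in total. Let $Q\ge\max(1,|H|+\sqrt B)$. Then, from every initial state, absorption occurs by time $4Q^2$ with probability at least $1/2$, and the expected number of flips of each site is at most $2Q(1+\log4Q)$.}

\medskip\noindent{\it Proof.} Let $\pi_y^+$ be the map that flips $\sigma_y$ if it is an unstable minus spin and otherwise does nothing. Let $\pi_y^-$ do the same for a plus spin. These maps preserve the coordinatewise order, and
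\begin{equation}\label{eq:order}
\pi_y^+\pi_z^-\sigma\le\pi_z^-\pi_y^+\sigma .
\end{equation}
Indeed, for $y\ne z$, lowering $\sigma_z$ first can only hinder the raising of $\sigma_y$, and raising $\sigma_y$ first can only hinder the lowering of $\sigma_z$. For $y=z$, both sides align $\sigma_y$ with its local field.

The generator is ${\cal L}={\cal L}^++{\cal L}^-$, where ${\cal L}^\pm f=\sum_{y\in A}(f\circ\pi_y^\pm-f)$. Its semigroup $P_t$ preserves increasing functions. Put $\Gamma={\cal L}^+-{\cal L}^-$, and let $\nabla_zf$ be the change in $f$ when $\sigma_z$ is flipped. For increasing $f$ we have $\Gamma f=\sum_{z\ \rm unstable}|\nabla_zf|$, and by (\ref{eq:order}),
\[
({\cal L}\Gamma-\Gamma{\cal L})f(\sigma)=2\sum_{y,z}\big[f(\pi_y^+\pi_z^-\sigma)-f(\pi_z^-\pi_y^+\sigma)\big]\le0 .
\]
It follows that $s\mapsto P_s\Gamma P_{t-s}f$ is nonincreasing on $[0,t]$.

Take $f$ to be the indicator of $\sigma_y=+1$, and put $f_s=P_{t-s}f$. Let $\rho_y(t)$ be the probability that $y$ is unstable at time $t$. We obtain
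\[
\rho_y(t)\le E\sum_{z\ {\rm unstable\ in}\ \sigma^s}|\nabla_zf_s(\sigma^s)|\qquad(0\le s\le t).
\]
The martingale $f_s(\sigma^s)$ takes values in $[0,1]$, so its expected quadratic variation satisfies
\[
\int_0^tE\sum_{z\ \rm unstable}|\nabla_zf_s(\sigma^s)|^2\,ds\le\frac14 .
\]
Let $\nu(t)=\int_{t/2}^t\sum_z\rho_z(s)\,ds$ be the expected number of flips during $[t/2,t]$. Integrating the bound on $\rho_y(t)$ over $s\in[t/2,t]$ and applying the Cauchy--Schwarz inequality gives
\[
t\rho_y(t)\le\sqrt{\nu(t)} .
\]

Let $Q_0=\sup_{y,t}t\rho_y(t)$. This is finite, because the absorption time has an exponential tail. Treating $H$ and $A\setminus H$ separately, we have $\nu(t)\le|H|Q_0+B$. Hence $Q_0^2\le|H|Q_0+B$, which gives $Q_0\le Q$ and $\nu(t)\le Q^2$.

The probability of not being absorbed by time $t$ is at most $2\nu(t)/t$, which is at most $1/2$ at $t=4Q^2$. Up to that time, the expected number of flips at $y$ is at most
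\[
\int_0^{4Q^2}\min(1,Q/t)\,dt=Q(1+\log4Q).
\]
Restarting at multiples of $4Q^2$ and summing the geometric series completes the proof. \hfill$\Box$

\medskip
To apply the lemma, let $n$ be large and let $m$ be an integer with $n^{1/4}\le m\le n^{1/2}$. Call $y$ {\it soft\/} if $g_y\le n^{-1/8}$. By (\ref{eq:count}) there is an integer constant $K_1$ such that, except with probability $e^{-m}$, every animal of size at most $m$ has at most
\[
\ell=K_1m/\log n
\]
soft sites. Fix couplings for which both this event and $E_m$ occur. This excludes a set of probability at most $5e^{-m}$.

For an animal $A$ with $|A|\le m$, the energy of the bonds touching $A$ lies in $[-Km,Km]$. In the $A$-dynamics, the sites that are not soft therefore flip at most $Kmn^{1/8}\le\ell^2$ times in total. So Lemma 2 applies to every such animal, with $Q=2\ell$.

For persistence, take $n=t$ and $m=\lfloor\epsilon t^{1/3}(\log t)^{2/3}\rfloor$. By (\ref{eq:loc}) and the Markov property,
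\[
\tilde p(t)\le Ce^{-cm}+5e^{-m}+\kappa^m\,2^{-\lfloor(t-\tau)/(16\ell^2)\rfloor}.
\]
Since $t/\ell^2\ge m/(K_1^2\epsilon^3)$, the last term is at most $e^{-m}$ if $\epsilon$ is a small enough constant. This proves the ferromagnetic upper bound in (\ref{eq:main}).

For the number of flips, take $m=\lfloor\epsilon\sqrt n\rfloor$ and suppose $N_x\ge n$. The component of $x$ in $\{y:N_y\ge4K/\delta\}$ has fewer than $m$ sites. Otherwise it would contain an animal of size $m$ with $\sum g_yN_y>3Km$, contrary to Lemma 1. So there is an animal with fewer than $m$ sites whose outer boundary flips at most $8dKm/\delta$ times in total.

Fix an animal $A$ with $|A|\le m$. By Lemma 2, the expected number of flips at $x$ in the $A$-dynamics is at most $4K_1m$, from any state. Divide the true evolution into successive trials. A trial ends in {\it failure\/} when a spin on the outer boundary of $A$ flips, and in {\it success\/} if $x$ flips $64K_1m$ times before that happens. During a trial, $A$ follows the $A$-dynamics. So by Markov's inequality and the strong Markov property, each trial succeeds with conditional probability at most $1/16$.

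If $N_x\ge n$, then at least
\[
r=\lfloor n/(64K_1m)\rfloor\ge m/(128K_1\epsilon^2)
\]
trials are completed. If at most $8dKm/\delta$ trials fail and $\epsilon$ is small, at least half of the first $r$ succeed. This has probability at most $2^r16^{-r/2}=2^{-r}$. Therefore $q(n)\le5e^{-m}+\kappa^m2^{-r}$, and a small constant $\epsilon$ gives the upper bound in (\ref{eq:qf}).

\medskip

{\it Circuits.} The lower bounds come from regions whose couplings happen to form a counter. A {\it circuit\/} is a finite set of sites together with some of the bonds between them, each given a direction and a sign. If $u\to v$ is such a bond, we call $u$ a {\it parent\/} of $v$, and we call the signed spin $\pm\sigma_u$ an {\it input\/} of $v$. Bonds are positive unless stated otherwise. There are four kinds of element.

\begin{itemize}
\item A {\it relay\/} copies its single input, and has at most three outgoing bonds.
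\item A {\it merger\/} follows the majority of its three inputs, and has one outgoing bond.
\item A {\it gate\/} has two inputs from relays, called its {\it feed\/} and its {\it control}. Its one outgoing bond is positive and leads to a relay, called its {\it latch}. It follows the majority of feed, control and latch. So once the latch has copied the gate, the gate is unstable exactly when feed and control both disagree with it.
\item A {\it source\/} is a pair of adjacent aligned spins that hold each other fixed. It has one outgoing bond.
\end{itemize}

We require that no directed cycle remains when the control bonds are deleted. A {\it line\/} is a directed path of relays, each with a single outgoing bond, that joins one further relay to another.

\medskip\noindent{\bf Lemma 3.} {\it Suppose a circuit in $\Lambda$ consists of at most four disjoint lines with at most $L$ sites each, and $n$ other sites. In a spin glass, with probability at least
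\begin{equation}\label{eq:cost}
\exp[-C(n+L)(n+\log L)],
\end{equation}
the circuit starts in a prescribed state (with its sources aligned) and all its sites obey the rules above, whatever the spins outside it do. If all its bonds are positive, the same holds in a random ferromagnet.}

\medskip\noindent{\it Proof.} First contract each line to a single bond. Consider the directed paths from a source to $v$ that use no control bond. Let $h(v)$ be the greatest length of such a path, not counting bonds from a gate to its latch. Then $h\le n$, a gate and its latch have the same value of $h$, and $h$ increases along every other non-control bond.

Give each non-control bond entering $v$ the strength $(a/2)8^{-h(v)}$. Give each control bond the strength $b=(a/2)8^{-n-1}$, and the bond inside each source the strength $a/2$. Now restore each line, letting the strengths along it decrease linearly from the value $w$ of the contracted bond to $w/2$. Set all other couplings touching the circuit to zero.

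The local field at each site then has the sign required by its rule, and has magnitude at least $b/L$. To see this, write $w=(a/2)8^{-h(v)}$. A relay $v$ outside the lines has an input of strength at least $w/2$, against outputs totalling at most $3w/8$. A merger has three inputs of strength $w$, against an output of at most $w/8$. At a gate, the feed and latch bonds have equal strength, and the control breaks a tie between them. Inside a line, consecutive strengths differ by at least $b/L$.

The rules therefore survive if each coupling touching the circuit changes by at most $\eta=b/(4dL)$. Each of these $O(n+L)$ couplings lies within $\eta$ of its target with probability at least $c\eta$. Each initial spin costs a factor $1/2$. This gives (\ref{eq:cost}). \hfill$\Box$

\medskip
We describe the intended evolution of a circuit by a forest of flips, in which each flip descends from the one that triggers it. Give each flip an independent mean-one exponential waiting time, counted from its trigger (from time zero for a root). As long as the flips that are waiting correspond exactly to the unstable sites, this process has the jump rates of the true dynamics, and the two can be coupled to agree. It therefore suffices to find an event for the waiting times on which this correspondence holds at all times.

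\medskip

{\it A planar counter for the spin glass.} Exponentially long sequences of energy-lowering flips on graphs of degree four were constructed by Monien and Tscheuschner \cite{MT} and by Michel and Scott \cite{MS}. From \cite{MS} we take the idea that each level of a counter calls the next level three times. Both of those graphs are nonplanar \cite{KV}. We obtain a planar circuit by using one chain of gates to make the calls and a separate chain to count them.

There are cells $k,k-1,\dots,0$, each placed seven units to the right of the one before. In its own coordinates, each cell $j\ge1$ contains the following named sites:
\[
\begin{array}{ll}
\text{relays:}&X=(-2,0),\quad Y=(2,1),\quad r=(0,0),\quad r'=(0,1),\\
&o_1=(-1,-1),\quad o_2=(0,-2),\quad o_1'=(-1,2),\quad o_2'=(1,2);\\
\text{gates:}&G_1=(-1,0),\quad G_2=(0,-1),\\
&G_1'=(-1,1),\quad G_2'=(0,2),\quad G_3'=(1,1);\\
\text{merger:}&M=(-1,-2).
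\end{array}
\]
They are joined as follows, where unnamed sites are relays:
\begin{gather*}
X\to G_1\to o_1\to G_2\to o_2,\qquad X\to(-2,-1)\to(-2,-2)\to M,\\
X\to(-2,1)\to G_1'\to o_1'\to G_2'\to o_2'\to G_3'\to Y,\qquad r\to r'.
\end{gather*}
From now on we use the name of a site also for its spin. The other two inputs of $M$ are $-o_1$ and $o_2$. The controls of $G_1,G_2$ are $r,-r$, and those of $G_1',G_2',G_3'$ are $r',-r',r'$.

A path of relays runs from $M$ through the corners $(-1,-3)$, $(4,-3)$, $(4,0)$ to the site $X$ of cell $j-1$, which is at $(5,0)$. Another runs from the site $Y$ of that cell, at $(9,1)$, through the corners $(9,3)$, $(3,3)$, $(3,0)$ to $r$.

Cell 0 has only the relays $X$ and $Y$. They are joined by a line of $L$ sites, with $L$ even, that goes out along row 0 and returns along row 1. A source at $(-4,0),(-3,0)$ in cell $k$ feeds its site $X$. The whole circuit fits in rows $-3$ to $3$. Initially the source is plus and all other spins of the circuit are minus.

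Write $X_j,Y_j$ for the sites $X,Y$ of cell $j$. Suppose that cells $0,\dots,j$ and the paths between them are all minus, and that $X_j$ flips and then stays plus. We claim that there follows a {\it run of cell $j$}: the line is crossed by a wave of flips $3^j$ times, and then $Y_j$ flips for the first time, leaving all these sites plus. The same holds with the signs exchanged. This is clear for $j=0$. For $j\ge1$, the flip of $X_j$ turns $M$ plus, and the run consists of three steps.

\begin{enumerate}
\item Cell $j-1$ runs and turns $r$ plus. Then $G_1$ and $o_1$ flip, which turns $M$ minus. In a side branch, $r'$, $G_1'$ and $o_1'$ flip. The gates $G_2$ and $G_2'$ are held by their controls.
\item Cell $j-1$ runs and turns $r$ minus. Then $G_2$ and $o_2$ flip, which turns $M$ plus. In a side branch, $r'$, $G_2'$ and $o_2'$ flip. The gate $G_3'$ is held by its control.
\item Cell $j-1$ runs and turns $r$ plus. Then $r'$, $G_3'$ and $Y_j$ flip.
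\end{enumerate}

Whenever the feed of a gate changes, its control already has the value that holds the gate. The description is therefore exact provided that each side branch finishes before $r$ next flips, which cannot happen until the line has been crossed again.

So it suffices that each crossing takes longer than $L/2$ and each side branch takes less. The run of cell $k$ has $3^k$ crossings and fewer than $3^k$ side branches, each consisting of three flips. The requirement thus fails with probability at most $C3^ke^{-cL}$, which is less than $1/2$ when $L$ is a large constant multiple of $k$.

By Lemma 3, with probability at least $e^{-Ck^2}$ the site $X_0$ flips $3^k$ times and $Y_k$ makes its first flip after time $3^k$. Taking the least $k$ with $3^k\ge n$, or with $3^k\ge t$, proves the spin glass lower bounds in (\ref{eq:qsg}) and (\ref{eq:main}). Averaging over the cross-section costs only a constant factor.

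\medskip

{\it A counter for the ferromagnet.} Negative bonds can be removed by carrying each signal together with its negative, a standard device for monotone networks (see, e.g., \cite{MRRS}). The difficulty is that the upward and downward flips then proceed independently, and drift out of step. We therefore begin with a signed counter in which the two inputs of a gate never change close together in time.

Level 0 has relays $X_0,v_0,\phi_0,\psi_0$. A line of $2L$ sites leads from $X_0$ to $v_0$, another leads from $v_0$ to $\psi_0$, and $\phi_0$ copies $v_0$. For $1\le j\le k$, level $j$ has a chain of relays and gates
\[
X_j=o_0\to G_1\to o_1\to G_2\to\cdots\to G_6\to o_6 ,
\]
whose six controls are, in order,
\[
\phi_{j-1},\quad\psi_{j-1},\quad-\phi_{j-1},\quad-\psi_{j-1},\quad\phi_{j-1},\quad\psi_{j-1}.
\]
Relays $\phi_j$ and $\psi_j$ copy $o_3$ and $o_6$. The relay $X_{j-1}$ copies a merger with inputs $o_0,-o_2,o_4$. A plus source feeds $X_k$, and all other spins start minus. We allow each bond outside the lines to be subdivided by a bounded number of relays, with any minus sign kept on its last segment.

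To specify the intended flips, let all sites outside the lines settle before each crossing of a line begins. We call such a settling a {\it cascade}. Suppose that levels $0,\dots,j$ are all minus, and that $X_j$ flips and then stays plus. We claim that $2\cdot3^j$ crossings follow, alternating between the two lines. Moreover, $\phi_j$ flips once, after crossing number $3^j$, and $\psi_j$ flips once, after the last crossing, so that all these levels end up plus. The same holds with the signs exchanged.

This is clear for $j=0$. For $j\ge1$, the flip of $o_0$ turns the merger plus and starts a run of level $j-1$. The flips of $\phi_{j-1}$ and $\psi_{j-1}$ in that run release $G_1$ and $G_2$ in turn. The flip of $o_2$ then turns the merger minus and starts a second run, which releases $G_3$ and $G_4$. The flip of $o_4$ starts a third run, which releases $G_5$ and $G_6$. This proves the claim by induction.

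Number the cascades $0,1,\dots,2\cdot3^k$. No site flips twice in one cascade. The $\phi_j$ and the $o_i$ with $i$ odd flip only in odd cascades, while the $\psi_j$ and the $o_i$ with $i$ even flip only in even ones. Hence the feed and the control of a gate change in cascades of opposite parity. The three inputs of a merger also change in different cascades. Thus {\it no site has two parents that flip in the same cascade}.

We now remove the signs. Give every site $v$ a twin $\bar v$, which starts with the opposite spin. Replace each positive bond $u\to v$ by $u\to v$ and $\bar u\to\bar v$. Replace each negative bond by the positive bonds $\bar u\to v$ and $u\to\bar v$.

This doubled circuit fits in a wide lattice. Its degrees are at most four, its levels $j\ge1$ are all alike, and its bonds join only equal or consecutive levels. So it can be drawn periodically in a planar strip of bounded width, with bonds drawn as lattice paths of bounded length that may cross. At each crossing, lift one path into the second layer. If the drawing is first dilated by a large even factor, all paths have even length, and there is room for detours that give twin paths equal lengths. The four lines are hairpins along the axis. We obtain the double of a subdivided counter, lying in $Z\times\{1,\dots,w_0\}\times\{0,1\}$ for an absolute constant $w_0$, with $O(k)$ sites outside the lines.

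Each intended flip of the signed counter becomes one upward and one downward flip. Since all bonds are now positive, upward flips trigger upward flips, and downward flips trigger downward flips. The intended flips therefore form two trees, labelled $+$ and $-$. Each is a copy of the original tree, and their waiting times are independent.

Divide each tree into {\it stages}. An odd stage consists of a cascade and the first half of the next crossing. The following even stage is the second half of that crossing. The last cascade forms a final stage by itself. By the property in italics above, whenever a parent of a site $v$ flips, any response of $v$ (and of its latch, if $v$ is a gate) comes at least two stages before the next flip of a parent of $v$. This also holds inside the lines and at their ends, where the flips of a parent are four stages apart.

Consequently, it is enough that
\begin{equation}\label{eq:sync}
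\text{for every $i$, both trees finish stage $i$ before either starts stage $i+2$.}
\end{equation}
Indeed, under (\ref{eq:sync}) each element sees its inputs change one at a time, in the intended order, and settles between changes. The unstable sites are then exactly those whose flips are waiting.

We next bound the probability of (\ref{eq:sync}) from below, assuming that $L/k$ is large. Call the chain of ancestors of the final flip of $\psi_k$ the {\it trunk}. It includes all the flips in the lines. Each of the first $4\cdot3^k$ stages has between $L$ and $2L$ trunk flips. It also has $O(k)$ other flips, which branch off the trunk within that stage.

Let $\xi_i^\pm$ be the total waiting time of the trunk flips in stage $i$, and let $\zeta_i^\pm$ be that of the other flips. Put $T_i^\pm=\xi_1^\pm+\dots+\xi_i^\pm$. Suppose that for all $i\le4\cdot3^k$,
\begin{equation}\label{eq:timing}
\xi_i^\pm\ge L/2,\qquad\zeta_i^\pm\le L/4,\qquad|T_i^+-T_i^-|<L/4 .
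\end{equation}
Then stage $i$ ends by time $\max_\pm T_i^\pm+L/4$, and stage $i+2$ starts after time $\min_\pm T_i^\pm+L/2$. So (\ref{eq:sync}) holds.

The differences $\xi_i^+-\xi_i^-$ are independent and symmetric, with variance at most $4L$. Group the stages into blocks of $\lfloor L/1024\rfloor$, the last block possibly shorter. By Kolmogorov's inequality, the partial sums of these differences within a block stay in $(-L/8,L/8)$ with probability at least $3/4$. By Chernoff bounds, the first two conditions in (\ref{eq:timing}) fail somewhere in the block with probability at most $CLe^{-cL}\le1/4$.

These requirements on a block are symmetric under exchange of the two trees. So, given the earlier blocks, there is probability at least $1/4$ that they all hold and that the net change of the lag $T^+-T^-$ over the block has a prescribed sign. Prescribe the sign opposite to the lag at the start of the block. The lag then has magnitude less than $L/8$ at the end of every block, and less than $L/4$ throughout. Hence (\ref{eq:timing}) has probability at least $\exp[-C(1+3^k/L)]$.

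Combining this with Lemma 3, we find that with probability at least
\begin{equation}\label{eq:ferro}
\exp\big[-CL(k+\log L)-C3^k/L\big]
\end{equation}
the site $X_0$ flips $3^k$ times and $\psi_k$ makes its first flip after time $3^kL$.

For persistence, take $L=\lceil(t/\log t)^{1/3}\rceil$ and the least $k$ with $3^kL\ge t$. Both terms in the exponent of (\ref{eq:ferro}) are then $O(t^{1/3}(\log t)^{2/3})$. For the number of flips, take $L=\lceil(n/\log n)^{1/2}\rceil$ and the least $k$ with $3^k\ge n$. Both terms are then $O(\sqrt{n\log n})$. This completes the proofs of Theorems 1 and 2.

\medskip

{\it Discussion.} Exponentially small cluster probabilities give exponential decay in the homogeneous systems of \cite{NS} because each flip there releases a fixed amount of energy. With continuous disorder, the late-time behavior is set instead by rare regions in which flips release very little energy, and it depends on whether negative couplings are available.

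In a spin glass, a region of about $\log t$ sites can stay active until time $t$, at a cost of one power of $t$ per site. In a ferromagnet, Lemma 2 rules this out. A region with $L$ soft sites has a fixed chance of freezing in every time interval of order $L^2$, and balancing $L\log t$ against $t/L^2$ gives the second law. The exponent $1/3$ thus comes from the same kind of balance as in the one-dimensional trapping problem \cite{DV}. Here the quantity that diffuses is the lag between upward and downward flips. Both laws are asymptotic, and the regions used in our lower bounds are so rare that the laws need not be visible in simulations.

Three questions remain. The most important is whether (\ref{eq:loc}) holds for Gaussian or uniform couplings on $Z^d$ with $d\ge2$; if it does, both sides of (\ref{eq:main}) follow on every wide $Z^d$. Second, our ferromagnetic counter needs two layers, so the lower bounds for the strictly planar ferromagnet are not settled here. Finally, the two exponents in (\ref{eq:qf}) differ by a factor $\sqrt{\log n}$.

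\end{document}
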